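\documentclass[11pt, twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amstext}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{fact}[theor]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{exam}[theor]{Example}
\newtheorem{rem}[theor]{Remark}

\numberwithin{equation}{section}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mfG}{\mathfrak{G}}
\newcommand{\mfH}{\mathfrak{H}}
\newcommand{\mbbE}{\mathbb{E}}
\newcommand{\mbbN}{\mathbb{N}}
\newcommand{\mbbP}{\mathbb{P}}
\newcommand{\mbbQ}{\mathbb{Q}}
\newcommand{\mbbR}{\mathbb{R}}
\newcommand{\mbbS}{\mathbb{S}}
\newcommand{\mbbZ}{\mathbb{Z}}
\newcommand{\msfP}{\mathsf{P}}
\newcommand{\aut}{\mathrm{aut}}

\title[Quantifier elimination at critical thresholds]
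{Conditional probability logic, lifted Bayesian networks, and quantifier
elimination at critical thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Koponen proved that, in the random structures generated by a lifted Bayesian
network, every formula of conditional probability logic (CPL) is almost surely
equivalent to a quantifier-free formula, provided that the formula and the
network are ``noncritical''. We determine what happens without this proviso.
To every comparison of two proportions we attach polynomials in Gaussian
variables. If they are definite, then the comparison can be replaced by one of
finitely many quantifier-free formulas, selected by a semialgebraic rule, and a
convergence law holds. This covers Koponen's theorem, critical comparisons
without free variables, and all of CPL if the network is monadic. If one of the
polynomials is indefinite, then elimination fails. In the remaining,
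semidefinite, case it is undecidable whether elimination is possible.

We also give necessary and sufficient conditions, for every network and every
set of thresholds containing those of the network, for almost sure quantifier
elimination, for the zero-one law and for the convergence law. In particular,
full CPL has a convergence law if and only if the network is monadic.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
{\em Conditional probability logic} (CPL), introduced by Koponen \cite{Kop20},
adds to first-order logic the ability to compare two conditional proportions up
to an additive constant. We call this constant the {\em threshold} of the
comparison. A {\em lifted Bayesian network} generates a random structure with
$n$ elements, one relation at a time. Its {\em aggregation formulas}, which are
CPL-formulas, decide with which probability a tuple enters the next relation.
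The main result of \cite{Kop20}, Theorem~3.14 there, says that if $\varphi$ and
all aggregation formulas are {\em noncritical}, then $\varphi$ is equivalent to
a fixed quantifier-free formula with probability at least $1-e^{-cn}$. It
generalizes a theorem of Keisler and Lotfallah \cite{KL} and the first-order
zero-one law \cite{Fag, Gleb}.

Noncriticality keeps the thresholds away from all numbers to which a difference
of two proportions might converge, so that the law of large numbers decides
every comparison. This excludes a lot. The threshold $0$ is always critical, so
the theorem does not apply to any statement of the form ``$\psi$ is at least as
likely as $\psi^*$''. Still, the hypothesis cannot simply be deleted, since
there are critical sentences without a limit probability
\cite[Proposition~3.1]{KL}. In \cite[Remark~3.18]{Kop20} it is suggested that
such sentences exist for many, and perhaps all, networks, and it is asked
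whether the aggregation formulas need to be noncritical.

An example shows that critical formulas can behave in quite different ways. Let
a unary relation $P$ and a binary relation $E$ be chosen by independent fair
coins, and consider the formulas
\begin{align*}
\kappa_1(x): \quad &\text{``at least half of the $E$-walks of length one from
$x$ end in $P$'',}\\
\kappa_2(x): \quad &\text{``at least half of the $E$-walks of length two from
$x$ end in $P$''.}
\end{align*}
Both proportions tend to $1/2$, so their fluctuations decide the truth values.
For $\kappa_1$ the main fluctuation is a multiple of $z+w$, where $z$ is a
Gaussian variable belonging to the whole structure and $w$ is one belonging to
$x$. As $w$ can overturn the sign, $\kappa_1$ cannot be eliminated. For
$\kappa_2$ the main fluctuation is a multiple of $z$. Consequently, with
probability tending to $1/2$ every element satisfies $\kappa_2$, and with
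probability tending to $1/2$ no element does.

Our first results turn this into a general criterion. Every comparison has {\em
leading polynomials} $g(z,w)$, and we call it {\em definite} if, for almost
every $z$, none of the nonzero ones has a real zero in $w$.
Theorem~\ref{elimination} extends almost sure quantifier elimination, and the
convergence law, to definite formulas and networks. The quantifier-free formula
may now depend on $z$, which the example shows to be unavoidable. Koponen's
theorem is recovered as a special case in which all leading polynomials are
nonzero constants. By Theorem~\ref{necessity} the criterion is close to exact.
A comparison cannot be eliminated if a leading polynomial changes sign in $w$
for a set of $z$ of positive measure, and in the borderline case no algorithm
can tell whether it can be eliminated.

Our second main result, Theorem~\ref{trichotomy}, concerns the logic obtained
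by allowing thresholds from a given set $\Gamma$, both in queries and in the
network. Exactly one of three things happens.
\begin{enumerate}
\item[(I)] Quantifiers can be eliminated, with exponentially small error.
\item[(II)] The zero-one law fails, but the convergence law holds.
\item[(III)] The convergence law fails, and convergence is undecidable.
\end{enumerate}
We say which one it is in terms of the network. The answer depends on an
explicit countable set of thresholds, on whether any randomness involves two
different elements, and, if none does, on the algebraic independence of certain
probabilities. Both points raised in \cite[Remark~3.18]{Kop20} are settled by
this.

Later extensions of \cite{Kop20} have gone in other directions. Koponen and
Weitk\"amper \cite{KW1, KW2, KW3} treat real-valued logics and more general
networks, assuming that aggregation functions are suitably continuous or that
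thresholds avoid a finite set. Adam-Day, Benedikt and Larrauri \cite{ABL} and
Benedikt and Zhukovskii \cite{BZ} prove convergence and concentration for terms
with averages or sums, under Lipschitz-type conditions on the connectives.
These hypotheses exclude the comparisons that we are interested in. The closest
positive result at a critical threshold that we know of is due to Fayolle,
Grumbach and Tollu \cite{FGT}. They prove a limit law for a fragment of
first-order logic with Rescher quantifiers (which compare cardinalities), with
no free variables in the scope of these quantifiers. On the negative side,
besides \cite{KL} and \cite[Remark~3.18]{Kop20}, they show that the zero-one
law fails for the equicardinality quantifier once free variables are allowed.
Haber, Hershko, Mirabi and Shelah \cite{HHMS} interpret a segment of arithmetic
in random graphs with that quantifier, and Hella, Kolaitis and Luosto
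\cite{HKL} use comparisons of degrees to order almost all finite structures.
Case~(III) shows that such behaviour occurs in every non-monadic network and at
every threshold below $1$ at which two limit proportions can tie, including
irrational ones.

Three of our tools are borrowed. The representation of a network by independent
coins is standard in probabilistic logic programming \cite{Poole}. The
expansion of counts in asymptotically Gaussian connected statistics was
developed for random graphs by Janson and Nowicki \cite{JN, Jan}; we prove the
rooted relational version that we need. Encoding polynomials by numbers of
solutions of formulas, in order to reduce from Hilbert's tenth problem, is
familiar from database theory \cite{IR}.

Section~\ref{preliminaries} fixes notation and lists the known facts that we
use. The logic, the networks and the main results are presented in
Section~\ref{main results}, and the proofs follow in Section~\ref{proofs}. We
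end with some open questions.

\section{Preliminaries}\label{preliminaries}

\noindent
Signatures are finite and relational, with symbols of positive arity. Equality
and the true formula $\top$ are always available. We write
$[n]=\{1,\ldots,n\}$ and $(n)_d=n(n-1)\cdots(n-d+1)$. A {\em type}
$q(\bar{x})$ is a complete atomic type, including the equalities and
inequalities between the variables, and we identify it with the conjunction of
its literals. The sequence $\bar{x}$ may be empty. A {\em $1$-type} is a type
in one variable. If $\psi(\bar{x},\bar{y})$ is a formula and a finite structure
is given, then $N_\psi(\bar{a})$ is the number of tuples $\bar{b}$ such that
$\psi(\bar{a},\bar{b})$ holds. We call $\bar{y}$ the {\em counted} variables.

Events hold {\em with high probability (whp)} if their probability tends to $1$
as $n\to\infty$. They hold {\em with exponentially high probability} if it is
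at least $1-e^{-cn}$ for some $c>0$ and all large $n$. We write $X_n=O_P(a_n)$
if for every $\delta>0$ there is $M$ such that $|X_n|\leq Ma_n$ with
probability at least $1-\delta$ for all large $n$.

\begin{fact}\label{bounded differences} {\rm \cite{McD}}
Let $X$ be a function of independent random variables, and suppose that
changing the $i$th of them changes $X$ by at most $c_i$. Then
$\mbbP(|X-\mbbE X|\geq t)\leq 2\exp(-2t^2/\sum_i c_i^2)$.
\end{fact}

\begin{fact}\label{local limit} {\rm \cite[Chapter~VII]{Fel}}
Let $0<\mu<1$ and $M>0$. There is $c>0$ such that, for all large $m$, a
binomial random variable with parameters $m$ and $\mu$ takes each integer value
within distance $M\sqrt{m}$ of $\mu m$ with probability at least $c/\sqrt{m}$.
\end{fact}

\begin{fact}\label{semialgebraic} {\rm \cite[Propositions~2.2.4 and~2.6.2]{BCR}}
(a) Every set which is first-order definable with parameters in the ordered
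field of reals is semialgebraic, that is, a Boolean combination of sets defined
by polynomial inequalities.\\
(b) If a real polynomial $g$ has no zero in $\mbbR^m$, then there is a positive
integer $K$ such that $|g(w)|\geq K^{-1}(1+|w|^2)^{-K}$ for all $w\in\mbbR^m$.
\end{fact}

\noindent
Part~(b) is the polynomial growth bound for continuous semialgebraic functions,
applied to $1/g$. The zero set of a nonzero polynomial is a Lebesgue null set,
and hence so is the boundary of a semialgebraic set. So if random vectors
converge in distribution to a nondegenerate Gaussian vector, then the
probability of every semialgebraic set converges to its Gaussian measure.

\begin{fact}\label{H10} {\rm \cite{Mat}}
No algorithm decides whether a given polynomial with integer coefficients has
an integer zero.
\end{fact}

\section{Conditional probability logic and lifted Bayesian networks}
\label{main results}

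\noindent
The first two definitions are those of \cite{Kop20}, in a notation that suits
our proofs.

\begin{defin} {\bf (Conditional probability logic)}
The formulas of $CPL(\sigma)$ are built from atomic $\sigma$-formulas by
connectives, by $\exists$, and by forming {\em comparisons}
\begin{equation}\label{comparison}
\| \psi \mid \theta \|_{\bar{y}} \ - \ \| \psi^* \mid \theta^* \|_{\bar{y}}
\ \geq \ s,
\end{equation}
where $s\in\mbbR$ and the {\em components} $\psi,\theta,\psi^*,\theta^*$ are
formulas. The comparison binds the variables $\bar{y}$, and its {\em threshold}
is $|s|$. It is true of $\bar{a}$ in a finite structure if
$N_\theta(\bar{a})>0$, $N_{\theta^*}(\bar{a})>0$ and
\[
\frac{N_{\psi\wedge\theta}(\bar{a})}{N_\theta(\bar{a})} -
\frac{N_{\psi^*\wedge\theta^*}(\bar{a})}{N_{\theta^*}(\bar{a})} \ \geq \ s.
\]
For $\Gamma\subseteq[0,\infty)$, let $CPL_\Gamma$ consist of the formulas whose
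thresholds all belong to $\Gamma$.
\end{defin}

\noindent
The two constructions in \cite[Definition~3.1]{Kop20} are the cases $s=-r$ and
$s=r$.

\begin{defin} {\bf (Lifted Bayesian network)}
Let $\sigma=\{R_1,\ldots,R_\ell\}$ and $\sigma_j=\{R_1,\ldots,R_j\}$. A {\em
lifted Bayesian network} $\mfG$, or just {\em network}, assigns to each $R=R_j$
numbers $\mu_{R,i}\in[0,1]$ and {\em aggregation formulas}
$\chi_{R,i}(\bar{x})\in CPL(\sigma_{j-1})$, for $i=1,\ldots,\nu_R$. The length
of $\bar{x}$ is the arity of $R$, and in every finite structure each tuple must
satisfy exactly one of these formulas.

The distribution $\mbbP_n$ on $\sigma$-structures with domain $[n]$ is obtained
by choosing $R_1,\ldots,R_\ell$ in turn. Given the earlier relations, the
statements $R(\bar{a})$ are independent, and $R(\bar{a})$ has probability
$\mu_{R,i}$ if $\chi_{R,i}(\bar{a})$ holds. The subnetwork for $\sigma_j$ is
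denoted by $\mfG_j$.
\end{defin}

\noindent
In \cite{Kop20} the symbols are the vertices of a directed acyclic graph and
$\chi_{R,i}$ mentions only parents of $R$. Listing parents before their
children gives the form above and the same distribution.

\begin{defin}
A formula $\varphi(\bar{x})$ is {\em eliminable} if there is a quantifier-free
$\varphi^*(\bar{x})$ such that
$\forall\bar{x}(\varphi\leftrightarrow\varphi^*)$ holds whp. It is {\em weakly
eliminable} if whp any two tuples of the same type give it the same truth
value. It is {\em convergent} if $\mbbP_n(\varphi(\bar{a}))$ converges for
every fixed tuple $\bar{a}$.
\end{defin}

\begin{defin}\label{invariants} {\bf (Tie values and monadic networks)}
\begin{itemize}
\item[(i)] A pair $(R,i)$ is {\em active} if $0<\mu_{R,i}<1$ and
$\mbbP_n(\exists\bar{x}\,\chi_{R,i})$ does not tend to $0$.

\item[(ii)] $\mbbS(\mfG)$ is the smallest set of positive reals which contains
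$1$, contains $\mu_{R,i}$ and $1-\mu_{R,i}$ for all active pairs, and is closed
under addition, multiplication and division. The set of {\em tie values} is
\[
\Delta(\mfG)=\Big\{ r\in[0,1) \ : \ \frac{1+r}{1-r}\in\mbbS(\mfG)\Big\}.
\]

\item[(iii)] $\mfG$ is {\em monadic} if, whenever $0<\mu_{R,i}<1$, whp no tuple
with two different entries satisfies $\chi_{R,i}$.
\end{itemize}
\end{defin}

\noindent
Every network for a signature of unary symbols is monadic. The set
$\Delta(\mfG)$ is countable and contains $\mbbQ\cap[0,1)$, with equality if all
$\mu_{R,i}$ are rational.

The notion of a definite formula needs some preparation and is made precise in
Definition~\ref{definite}. In outline it is as follows. Suppose that the
components of a comparison have been made quantifier-free. After denominators
are cleared, the difference between its two sides is, on the tuples $\bar{a}$
of a given type, a polynomial in $\sqrt{n}$. The leading coefficient is a
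polynomial $g(z,w)$ in asymptotically independent Gaussian statistics, of which
$z$ describes the whole structure and $w$ the surroundings of $\bar{a}$. The
comparison is {\em definite} if, for every type, either $g=0$ or $g(z,\cdot)$
has no real zero for almost every $z$. It is {\em indefinite} if some
$g(z,\cdot)$ takes both signs for a set of $z$ of positive measure, and {\em
semidefinite} otherwise. A formula or network is definite if all comparisons in
it are. A comparison has a {\em tie} if its left side converges to $s$ on the
tuples of some type. Without a tie, $g$ is a nonzero constant.

\begin{theor}\label{elimination}
{\bf (Almost sure elimination of quantifiers for definite formulas)}
Let the network $\mfG$ and the formula $\varphi(\bar{x})$ be definite.
\begin{itemize}
\item[(a)] $\varphi$ is weakly eliminable. More precisely, there are
quantifier-free formulas $\varphi_1,\ldots,\varphi_m$, a partition of some
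$\mbbR^t$ into semialgebraic sets $\Omega_1,\ldots,\Omega_m$, and
asymptotically standard Gaussian vectors $Z_n\in\mbbR^t$, defined jointly with
the random structure, such that whp
\[
Z_n\in\Omega_i \quad \Longrightarrow \quad
\forall\bar{x}\big(\varphi(\bar{x})\leftrightarrow\varphi_i(\bar{x})\big).
\]

\item[(b)] $\varphi$ is convergent, and so is every Boolean combination of
definite formulas and of arbitrary comparisons with definite components. For a
sentence the limit is the Gaussian measure of a semialgebraic set.

\item[(c)] If $\mfG$ and $\varphi$ have no ties, then $\varphi$ is equivalent
to a single quantifier-free formula with exponentially high probability.
\end{itemize}
\end{theor}

\begin{theor}\label{sufficient} {\bf (Classes of definite formulas)}
$\mfG$ and $\varphi$ are definite in each of the following cases.
\begin{itemize}
\item[(a)] The aggregation formulas are noncritical in the sense of
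\cite[Definition~4.30]{Kop20}, and the requirement of that definition is met by
those comparisons in $\varphi$ that have a free variable. If $\varphi$ itself
is noncritical, then there are no ties.

\item[(b)] Every comparison with a free variable, in $\varphi$ or in an
aggregation formula, has its threshold outside $\Delta(\mfG)\cup\{1\}$.

\item[(c)] $\mfG$ is monadic. Here $\varphi$ and the aggregation formulas are
arbitrary.
\end{itemize}
\end{theor}

\noindent
Thus \cite[Theorem~3.14]{Kop20} is a special case of
Theorem~\ref{elimination}(c). The three classes do not exhaust the definite
formulas, as $\kappa_2$ from the introduction shows (Example~\ref{walks}).

\begin{theor}\label{necessity} {\bf (Beyond definite formulas)}
\begin{itemize}
\item[(a)] If $\mfG$ is definite, then an indefinite comparison with definite
components is not weakly eliminable.

\item[(b)] Let $\mfG$ describe one binary relation chosen by independent fair
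coins. No algorithm decides whether a given semidefinite comparison, with
threshold $0$ and quantifier-free components, is eliminable. The same holds for
weak eliminability.
\end{itemize}
\end{theor}

\begin{defin} {\bf (Generic monadic networks)}
Let $\mfG$ be monadic. By Theorems~\ref{elimination} and~\ref{sufficient}, the
probability that a fixed element realizes a given $1$-type converges. Let
$\pi=(\pi_1,\ldots,\pi_m)$ list the nonzero limits. We call $\mfG$ {\em
generic} if no nonzero homogeneous polynomial with integer coefficients
vanishes at $\pi$. Equivalently, $\pi_1,\ldots,\pi_{m-1}$ are algebraically
independent over $\mbbQ$.
\end{defin}

\begin{theor}\label{trichotomy} {\bf (Trichotomy)}
Let $\Gamma\subseteq[0,\infty)$ and let $\mfG$ be a network whose aggregation
formulas all belong to $CPL_\Gamma$, or are all noncritical. Consider the
condition
\begin{equation}\label{star}\tag{$*$}
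\begin{gathered}
\Gamma\cap\Delta(\mfG)=\emptyset, \quad \text{or}\\
\text{$\mfG$ is monadic and generic and }\
\Gamma\cap\Delta(\mfG)\subseteq\mbbQ.
\end{gathered}
\end{equation}
\begin{itemize}
\item[(I)] If \eqref{star} holds, then every formula of $CPL_\Gamma$ is
equivalent to a quantifier-free formula with exponentially high probability.

\item[(II)] If \eqref{star} fails and $\mfG$ is monadic, then every CPL-formula
is convergent, but some sentence of $CPL_\Gamma$ has a limit probability
strictly between $0$ and $1$.

\item[(III)] If \eqref{star} fails and $\mfG$ is not monadic, then there are
$r\in\Gamma$ and $c>0$ with the following property. From any
$F\in\mbbZ[X_0,X_1,\ldots,X_k]$ one can compute a sentence
$\varphi_F=\exists\bar{x}(\kappa\wedge\neg\kappa')$, where $\kappa$ and
$\kappa'$ are comparisons with threshold $r$ and quantifier-free components,
such that
\begin{itemize}
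\item[(i)] $\mbbP_n(\varphi_F)=0$ if $F(n,X_1,\ldots,X_k)$ has no integer zero;
\item[(ii)] $\mbbP_n(\varphi_F)\geq c-o(1)$ along those $n$ for which it has an
integer zero in $[-n,n]^k$.
\end{itemize}
If the aggregation formulas are noncritical, then we can take $c=1$. In
particular, some sentence of $CPL_\Gamma$ is not convergent, and it is
undecidable whether $\varphi_F$ is convergent.
\end{itemize}
\end{theor}

\begin{cor}\label{equivalences}
With $\mfG$ and $\Gamma$ as in Theorem~\ref{trichotomy}:
\begin{itemize}
\item[(a)] All formulas of $CPL_\Gamma$ are eliminable if and only if
$CPL_\Gamma$ has a zero-one law, if and only if \eqref{star} holds.
\item[(b)] $CPL_\Gamma$ has a convergence law if and only if
$\Gamma\cap\Delta(\mfG)=\emptyset$ or $\mfG$ is monadic.
\end{itemize}
\end{cor}

\begin{exam}
Let $\mfG$ describe a single relation $R$ whose tuples are chosen independently
with probability $\mu\in(0,1)$, and let $\Gamma$ be the set of nonnegative
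rationals. If $R$ is unary and $\mu$ is transcendental, then we are in
case~(I). So quantifiers can be eliminated even though many of the formulas are
critical. If $R$ is unary and $\mu$ is algebraic, then we are in case~(II). If
$R$ has arity at least two, then we are in case~(III) for every $\mu$. For
rational $\mu$, any arity and arbitrary $\Gamma$, elimination holds exactly
when $\Gamma$ contains no rational number in $[0,1)$.
\end{exam}

\begin{rem} {\bf (Two questions of Koponen)}
With $\Gamma=[0,\infty)$, Corollary~\ref{equivalences} says that the networks
with a nonconvergent CPL-sentence are exactly the non-monadic ones. As for the
aggregation formulas, some hypothesis on them is needed. If $\varphi$ is a
nonconvergent sentence, add a unary symbol $R$ which gets probability $1$ when
$\varphi$ holds and $0$ otherwise. Then the first-order sentence
$\exists x R(x)$ is neither convergent nor eliminable. On the other hand,
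Theorems~\ref{elimination} and~\ref{sufficient} show that the convergence law
survives many critical aggregation formulas, including all those of monadic
networks.
\end{rem}

\begin{rem} {\bf (Sharpness and effectivity)}
In a definite network the formula $\kappa\wedge\neg\kappa'$ of case~(III) is
convergent, by Theorem~\ref{elimination}(b). So a single block of existential
quantifiers can destroy convergence. Also, the exponential bound in
Theorem~\ref{elimination}(c) does not extend to all definite formulas. For a
fair unary relation $P$, the sentence ``exactly half of the elements are in
$P$'' is false whp, but its probability is of order $n^{-1/2}$ for even $n$.

If all $\mu_{R,i}$ and all thresholds are algebraic, then the construction in
Definition~\ref{translation} can be carried out with Tarski's decision
procedure. A semialgebraic set is null exactly when its interior is empty. So
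it is then decidable whether a formula is definite, and whether a definite
formula is eliminable.
\end{rem}

\section{Proof of Theorems~\ref{elimination}, \ref{sufficient},
\ref{necessity} and~\ref{trichotomy}}\label{proofs}

\noindent
We first realize $\mfG$, and all networks obtained from it by making the
aggregation formulas quantifier-free, on one probability space. Then we expand
counts in Gaussian statistics, which leads to the definition of definiteness
and to Theorems~\ref{elimination}, \ref{sufficient} and~\ref{necessity}(a). In
the last part we express polynomial inequalities by comparisons and prove the
remaining statements.

\begin{defin} {\bf (Coins and variants)}
For every pair $(R,i)$ with $0<\mu_{R,i}<1$, take a new relation symbol
$\xi_{R,i}$ of the same arity as $R$, and let $\tau$ be the set of these
symbols. Let the statements $\xi_{R,i}(\bar{a})$, for $\bar{a}$ from $[n]$, be
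independent and true with probability $\mu_{R,i}$. We call them {\em coins}. If
$\mu_{R,i}$ is $0$ or $1$, then $\xi_{R,i}(\bar{a})$ is read as false or true,
respectively. Define the structure $\mcA_n$ recursively by
\[
R(\bar{a}) \quad\Longleftrightarrow\quad
\xi_{R,i}(\bar{a}) \text{ for the $i$ such that } \chi_{R,i}(\bar{a}).
\]
Then $\mcA_n$ has distribution $\mbbP_n$.

A {\em variant} of $\mfG_j$ is a network $\mfH$ for $\sigma_j$ with the same
numbers $\nu_R$ and $\mu_{R,i}$ and with quantifier-free aggregation formulas.
Up to logical equivalence there are finitely many variants. We let
$\mcA_n^\mfH$ be the structure that $\mfH$ builds from the same coins.
\end{defin}

\noindent
Until Definition~\ref{translation} we fix a variant $\mfH$ and evaluate all
formulas in $\mcA_n^\mfH$. Given a tuple $\bar{a}$, a coin is {\em inner} if
all its arguments occur in $\bar{a}$, and {\em outer} otherwise. The type of
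$\bar{a}$ is determined by the inner coins. The probability $\msfP(q)$ that a
tuple with the right equalities realizes a type $q$ is independent of $n$. It
is a product of factors $\mu_{R,i}$ and $1-\mu_{R,i}$, one for each relational
atom on the entries of the tuple. We call $q$ {\em possible} if $\msfP(q)>0$.
Other types are never realized. For possible types
$q(\bar{x})\subseteq p(\bar{x},\bar{y})$, let
$\msfP(p\mid q)=\msfP(p)/\msfP(q)$, and let $\dim p$ be the number of different
new elements described by $p$.

\begin{defin} {\bf (Local sums)}
Let $\bar{a}$ range over tuples of $k$ different elements. A {\em local sum
with $l$ variables} is a function $T(\bar{a})=\sum_{\bar{b}}f(\bar{a},\bar{b})$.
Here $\bar{b}$ ranges over the $l$-tuples of different elements outside
$\bar{a}$, and $f$ is a fixed real function of the outer coins whose arguments
occur in $\bar{a}\bar{b}$. Let $\mcL_k$ be the linear span of the local sums.
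If a tuple with repeated entries is used as an argument, the repetitions are
first deleted.
\end{defin}

\noindent
A product of local sums can be split according to the coincidences between the
summation variables. Hence $\mcL_k$ is a ring.

\begin{lem}\label{extensions}
Let $q(\bar{x})\subseteq p(\bar{x},\bar{y})$ be possible types and $d=\dim p$.
\begin{itemize}
\item[(a)] There is a local sum $T_p$ such that $N_p(\bar{a})=T_p(\bar{a})$
whenever $\bar{a}$ realizes $q$.
\item[(b)] For fixed $\bar{a}$ we have
$n^{-d}T_p(\bar{a})=\msfP(p\mid q)+O_P(n^{-1/2})$.
\item[(c)] For every $\varepsilon>0$, with exponentially high probability, all
$\bar{a}$ realizing $q$ satisfy
$|n^{-d}N_p(\bar{a})-\msfP(p\mid q)|\leq\varepsilon$.
\end{itemize}
\end{lem}

\noindent
{\bf Proof.}
If $d=0$ then $N_p(\bar{a})=\msfP(p\mid q)=1$. Let $d\geq1$, let $\bar{a}$
realize $q$, and let $\bar{b}$ consist of $d$ different new elements. The atoms
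on $\bar{a}$ are given by $q$. Any other atom $R_j(\bar{c})$ on
$\bar{a}\bar{b}$ equals $\xi_{R_j,i}(\bar{c})$, which is a constant or an outer
coin, where $i$ is determined by the $\sigma_{j-1}$-type of $\bar{c}$. By
induction on $j$, the type of $\bar{a}\bar{b}$ is therefore determined by $q$
and the outer coins on $\bar{a}\bar{b}$. Let $f$ be the indicator that this
gives $p$. This proves~(a).

Inner and outer coins are independent, so $\mbbE f=\msfP(p\mid q)$ and
$\mbbE T_p=\msfP(p\mid q)(n-k)_d$. There are $O(n^j)$ coins with exactly
$j\geq1$ different arguments outside $\bar{a}$. Each of them affects
$O(n^{d-j})$ terms, and none if $j>d$. The sum of the squares of these effects
is $O(n^{2d-1})$. By Fact~\ref{bounded differences},
$\mbbP(|T_p-\mbbE T_p|\geq tn^d)\leq 2e^{-ct^2n}$ for some $c>0$. This
gives~(b), and~(c) follows by summing over all $\bar{a}$.
\hfill $\square$

\medskip

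\noindent
In particular, with exponentially high probability every possible extension of
$q$ by $\bar{y}$ is realized over every tuple that realizes $q$. Taking $q$
empty, we see that $(R_j,i)$ is active in $\mfH$ exactly when
$0<\mu_{R_j,i}<1$ and some possible $\sigma_{j-1}$-type implies the $i$th
aggregation formula of $R_j$. Likewise, $\mfH$ is monadic exactly when all such
types, for all active pairs, say that their variables are equal. It also
follows that $\msfP(q)\in\mbbS(\mfH)$ for every possible $q$.

Let $\kappa(\bar{x})$ be a comparison~\eqref{comparison} with quantifier-free
components, and put
\[
D_\kappa = N_{\psi\wedge\theta}N_{\theta^*}-N_{\psi^*\wedge\theta^*}N_\theta
-sN_\theta N_{\theta^*}.
\]
Call a possible type $q(\bar{x})$ {\em relevant} if it has a possible extension
which implies $\theta$ and one which implies $\theta^*$. With exponentially
high probability,
\begin{equation}\label{truth of kappa}
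\kappa(\bar{a}) \quad\Longleftrightarrow\quad
\text{the type of $\bar{a}$ is relevant and } D_\kappa(\bar{a})\geq0
\end{equation}
for all $\bar{a}$. On the tuples realizing $q$, each of the four counts in
$D_\kappa$ is a sum of functions $T_p$. So there $D_\kappa$ agrees with an
element $T_{\kappa,q}$ of $\mcL_k$.

For relevant $q$, let $e$ be the largest dimension of a possible extension of
$q$ which implies $\theta$. Define
\[
\alpha_q=\frac{\sum_{p\,\models\,\psi\wedge\theta}\msfP(p\mid q)}
{\sum_{p\,\models\,\theta}\msfP(p\mid q)},
\]
where both sums run over possible extensions $p$ of $q$ of dimension $e$.
Define $e^*$ and $\alpha_q^*$ from $\psi^*$ and $\theta^*$ in the same way. By
Lemma~\ref{extensions}, $\alpha_q$ and $\alpha_q^*$ are the limits of the two
proportions in $\kappa$. We say that $\kappa$ has a {\em tie} at $q$ if
$\alpha_q-\alpha_q^*=s$.

To decide ties we need the following statistics.

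\begin{defin} {\bf (Patterns)}
A {\em $k$-pattern} is a finite nonempty set $H$ of relational atomic
$\tau$-formulas in {\em roots} $x_1,\ldots,x_k$ and {\em vertices}
$v_1,\ldots,v_h$, such that every formula contains a vertex and every vertex
occurs in a formula. Patterns are {\em isomorphic} if they differ by a
permutation of the vertices, and $\aut(H)$ is the number of permutations of the
vertices that preserve $H$. The pattern is {\em connected} if its vertices form
a connected graph when we join those that occur in a common formula. It is {\em
rooted} if some root occurs in it, and {\em unrooted} otherwise.

If a coin has probability $\mu$ and indicator $I$, then its {\em normalization}
is $(I-\mu)/\sqrt{\mu(1-\mu)}$. For $\beta\in H$ let
$\hat\beta(\bar{a},\bar{b})$ be the normalization of the coin
$\beta(\bar{a},\bar{b})$. Put
\[
S_H(\bar{a})=\sum_{\bar{b}}\prod_{\beta\in H}\hat\beta(\bar{a},\bar{b}),
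\qquad
Z_H(\bar{a})=\frac{S_H(\bar{a})}{\sqrt{\aut(H)\,n^h}},
\]
where $\bar{b}$ ranges over the $h$-tuples of different elements outside
$\bar{a}$.
\end{defin}

\begin{lem}\label{CLT}
Fix a tuple $\bar{a}$ of $k$ different elements.
\begin{itemize}
\item[(a)] For every $k$-pattern $H$, each moment of $Z_H(\bar{a})$ is bounded
in $n$.
\item[(b)] For finitely many pairwise nonisomorphic connected $k$-patterns, the
variables $Z_H(\bar{a})$ converge jointly in distribution to independent
standard Gaussians.
\item[(c)] Let $\bar{a}$ be a subtuple of a tuple $\bar{a}^+$ of different
elements, and regard a pattern $H$ over $\bar{a}$ also as a pattern over
$\bar{a}^+$. Then each moment of $\sqrt{n}\,(Z_H(\bar{a})-Z_H(\bar{a}^+))$ is
bounded in $n$.
\end{itemize}
\end{lem}

\noindent
{\bf Proof.}
Let $H_1,\ldots,H_m$ have $h_1,\ldots,h_m$ vertices. Expand
$\mbbE\prod_i S_{H_i}(\bar{a})$ as a sum over the ways of placing a copy of
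each $H_i$ in $[n]$. The terms are uniformly bounded. A term vanishes unless
every coin that occurs in it occurs in at least two copies. In that case every
element used as a vertex is used by at least two copies, so at most
$\frac12\sum_i h_i$ elements are used. Hence there are $O(n^{\sum_i h_i/2})$
nonzero terms, which proves~(a).

Now let the $H_i$ be connected. Up to an error of lower order we may keep only
the nonzero terms in which every used element belongs to exactly two copies.
Suppose that $b$ belongs to copies $i$ and $j$. A coin of copy $i$ which
contains $b$ occurs in a second copy, and this must be copy $j$. So all
vertices of that coin also belong to copies $i$ and $j$. By connectedness and
symmetry the two copies consist of the same coins. The copies thus fall into
disjoint identical pairs, and the term has expectation $1$. A pair of patterns
isomorphic to $H$ can be placed in this way in $(1+o(1))\aut(H)n^h$ ways. It
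follows that $\mbbE\prod_i Z_{H_i}(\bar{a})$ tends to the number of partitions
of $[m]$ into pairs $\{i,j\}$ with $H_i\cong H_j$. These are the mixed moments
of independent standard Gaussians, so~(b) follows by the method of moments.

For~(c), note that $S_H(\bar{a})-S_H(\bar{a}^+)$ is the sum over those
$\bar{b}$ which meet $\bar{a}^+$. Group the terms according to which vertices
are sent to which entries of $\bar{a}^+$. Each group is a bounded random factor
times either $1$ or $S_{H'}(\bar{a}^+)$, where $H'$ is a pattern with at most
$h-1$ vertices. Now apply~(a).
\hfill $\square$

\medskip

\noindent
Choose one connected pattern from each isomorphism class. Let $Z_n$ be the
vector of all $Z_H(\emptyset)$ with $H$ unrooted, and let $W_n(\bar{a})$ be the
vector of all $Z_H(\bar{a})$ with $H$ rooted. The corresponding vectors of real
variables are denoted by $z$ and $w$. They carry the standard Gaussian product
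measure, to which ``null'' and ``almost every'' refer. In each argument only
finitely many coordinates matter, and we silently restrict the vectors to them.

\begin{lem}\label{joint convergence}
Let $\bar{a}$ and $\bar{a}'$ be fixed disjoint tuples. Then $Z_n$,
$W_n(\bar{a})$, $W_n(\bar{a}')$ and the coins with all arguments in
$\bar{a}\bar{a}'$ converge jointly in distribution to four independent limits,
of which the first three are standard Gaussian. Moreover, for every
$\varepsilon>0$, whp all $k$-tuples $\bar{a}$ satisfy
\begin{equation}\label{uniform bounds}
|Z_H(\bar{a})|\leq n^\varepsilon, \quad\text{and}\quad
|Z_H(\bar{a})-Z_H(\emptyset)|\leq n^{\varepsilon-1/2}
\ \text{ if $H$ is unrooted,}
\end{equation}
for all $H$ in a given finite set of patterns.
\end{lem}

\noindent
{\bf Proof.}
By Lemma~\ref{CLT}(c) we may compute all the statistics over the tuple
$\bar{a}\bar{a}'$. They then belong to pairwise nonisomorphic connected
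patterns and depend only on outer coins. So the first claim follows from
Lemma~\ref{CLT}(b). The second follows from parts~(a) and~(c) of that lemma, by
Markov's inequality for a high moment and summation over the at most $n^k$
tuples.
\hfill $\square$

\begin{lem}\label{leading polynomial} {\bf (The leading polynomial)}
For every $T\in\mcL_k$ there are unique real polynomials $g_0,g_1,\ldots$, all
but finitely many of them zero, such that for all large $n$, all $\bar{a}$ and
all values of the coins,
\[
T(\bar{a})=\sum_j n^{j/2}g_j\big((Z_H(\bar{a}))_{H\text{ connected}}\big).
\]
If $g=g_d$ is the last nonzero one, then whp all $\bar{a}$ satisfy
\begin{equation}\label{approximation}
\big|n^{-d/2}T(\bar{a})-g\big(Z_n,W_n(\bar{a})\big)\big|\leq n^{-1/3}.
\end{equation}
\end{lem}

\noindent
{\bf Proof.}
We show by induction on $l$ that a local sum with $l$ variables is a polynomial
in $n$ and in the $S_H(\bar{a})$ with $H$ connected. Every function of finitely
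many coins is a linear combination of products of normalizations of different
coins. So the local sum is a linear combination of $(n-k)_l$ and of terms
$(n-k-h)_{l-h}S_H(\bar{a})$, where $H$ has $h\leq l$ vertices. If $H$ has
connected components $H_1,\ldots,H_m$, then
$\prod_i S_{H_i}(\bar{a})-S_H(\bar{a})$ collects the terms in which two
components overlap. It is therefore a linear combination of local sums with
fewer than $h$ variables, and the induction hypothesis applies. Substituting
$S_H=\sqrt{\aut(H)}\,n^{h/2}Z_H$ gives the expansion.

If $g_d$ is the last nonzero polynomial of an expansion, then by
Lemma~\ref{CLT}(b) the expansion divided by $n^{d/2}$ converges in distribution
to $g_d$ of a Gaussian vector. This limit is nonzero with probability $1$. So a
nontrivial expansion cannot represent $0$, which gives uniqueness. Finally,
if~\eqref{uniform bounds} holds, then the left side of~\eqref{approximation} is
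$O(n^{C\varepsilon-1/2})$, where $C$ depends only on the degrees of the $g_j$.
Choose $\varepsilon$ with $C\varepsilon<1/6$.
\hfill $\square$

\medskip

\noindent
We call $g(z,w)$ the {\em leading polynomial} of $T$. If all $g_j$ vanish, then
$T=0$ and we put $g=0$. The leading polynomial of a product is the product of
the leading polynomials. We denote the leading polynomial of $T_{\kappa,q}$ by
$g_{\kappa,q}$.

\begin{lem}\label{easy cases}
Let $\kappa$ be a comparison with quantifier-free components and let $q$ be
relevant.
\begin{itemize}
\item[(a)] If there is no tie at $q$, then $g_{\kappa,q}$ is a nonzero
constant. With exponentially high probability, $D_\kappa(\bar{a})$ has the sign
of this constant for all $\bar{a}$ realizing $q$.
\item[(b)] If $|s|\notin\Delta(\mfH)\cup\{1\}$, then there is no tie at $q$.
\item[(c)] If $\kappa$ is a sentence or $\mfH$ is monadic, then $g_{\kappa,q}$
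does not involve $w$.
\item[(d)] If $\mfH$ is monadic and $s$ is rational, then on the tuples
realizing $q$, $D_\kappa$ is a fixed polynomial with rational coefficients in
the numbers $N_t$ of elements realizing the possible $1$-types $t$.
\end{itemize}
\end{lem}

\noindent
{\bf Proof.}
(a) By Lemma~\ref{extensions}(b), $T_{\kappa,q}/n^{e+e^*}$ converges in
probability to a positive multiple of $\alpha_q-\alpha_q^*-s$. This limit is a
nonzero constant, so it is the leading polynomial. The second claim follows
from Lemma~\ref{extensions}(c).

(b) Suppose that $\alpha_q-\alpha_q^*=s$ and $|s|\neq1$, so that $|s|<1$. Each
of $\alpha_q$, $1-\alpha_q$, $\alpha_q^*$ and $1-\alpha_q^*$ belongs to
$\mbbS(\mfH)\cup\{0\}$. Hence the positive numbers
$1+s=\alpha_q+(1-\alpha_q^*)$ and $1-s=(1-\alpha_q)+\alpha_q^*$ belong to
$\mbbS(\mfH)$, and so $|s|\in\Delta(\mfH)$.

(c) and (d). For a sentence there are no roots. Suppose that $\mfH$ is monadic.
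By induction along the network, the type of a tuple is determined by its
equalities and the $1$-types of its entries. Let $p$ be a possible extension of
$q$. Suppose that $q$ describes $k_t$ different elements of $1$-type $t$ and
that $p$ describes $d_t$ new ones. If $\bar{a}$ realizes $q$, then
\[
N_p(\bar{a})=\prod_t (N_t-k_t)_{d_t},
\]
which gives~(d). Here $N_t-k_t$ is the number of elements outside $\bar{a}$
that realize $t$. It is a linear combination of $n-k$ and of sums
$S_H(\bar{a})$ where $H$ is unrooted and has one vertex. The identity holds for
all values of the outer coins, so it gives the expansion of $T_p$. Now~(c)
follows.
\hfill $\square$

\begin{defin}\label{translation} {\bf (Translation)}
Let $\mfH$ be a variant and $z$ a real vector. By recursion on $\varphi$ we
either define a quantifier-free formula $\varphi[\mfH,z]$ or leave it
undefined. It is undefined if the translation of some subformula is.
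\begin{enumerate}
\item Atomic formulas are unchanged, and translation commutes with the
connectives.

\item The translation of $\exists y\,\psi(\bar{x},y)$ is the disjunction of the
possible types $q(\bar{x})$ that have a possible extension implying
$\psi[\mfH,z]$.

\item Let $\kappa$ be a comparison with free variables $\bar{x}$, and let
$\kappa'(\bar{x})$ be obtained by translating its components. If for some
relevant $q$ the polynomial $g_{\kappa',q}$ is nonzero and the function
$g_{\kappa',q}(z,\cdot)$ has a real zero, then $\kappa[\mfH,z]$ is undefined.
Otherwise each of these functions has constant sign, and $\kappa[\mfH,z]$ is
the disjunction of the relevant $q$ for which $g_{\kappa',q}(z,\cdot)\geq0$.
\end{enumerate}
Let $\mfG_0^z$ be the empty network. The variant $\mfG_j^z$ is obtained from
$\mfG_{j-1}^z$ by giving $R=R_j$ the aggregation formulas
$\chi_{R,i}[\mfG_{j-1}^z,z]$, if these are all defined. To be sure of getting a
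partition, we assign each type to the least $i$ whose formula it implies, and
to $i=1$ if there is none. Finally, put $\mfG^z=\mfG_\ell^z$ and
$\varphi^z=\varphi[\mfG^z,z]$.
\end{defin}

\noindent
Up to logical equivalence each step has finitely many possible outcomes. So
only finitely many polynomials occur, and by Fact~\ref{semialgebraic}(a) the
set of $z$ which lead to a given outcome is semialgebraic.

\begin{defin}\label{definite} {\bf (Definite networks and formulas)}
The network $\mfG$ is {\em definite} if $\mfG^z$ is defined for almost every
$z$. In that case a formula $\varphi$ is {\em definite} if $\varphi^z$ is
defined for almost every $z$. A comparison with definite components is {\em
indefinite} if, for a set of $z$ of positive measure, one of the functions
$g_{\kappa',q}(z,\cdot)$ in step~(3), with $\mfH=\mfG^z$, takes both a positive
and a negative value. It is {\em semidefinite} if it is neither definite nor
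indefinite.

We say that $\mfG$ and $\varphi$ have {\em no ties} if none of the comparisons
$\kappa'$ met in the construction of $\mfG^z$ and $\varphi^z$ has a tie. By
Lemma~\ref{easy cases}(a), the construction then succeeds and is the same for
all $z$.
\end{defin}

\begin{exam}\label{walks}
Write $\kappa_1$ and $\kappa_2$ from the introduction as comparisons, with
$s=0$, between the proportions of walks that end inside and outside $P$. The
normalized coins $\hat{P}$ and $\hat{E}$ take the values $\pm1$. For $\kappa_1$
and $\kappa_2$, respectively, $D_\kappa(a)$ is the number of walks times
\[
\frac12\sum_b\big(1+\hat{E}(a,b)\big)\hat{P}(b)
\quad\text{and}\quad
\frac14\sum_{b,b'}\big(1+\hat{E}(a,b)\big)\big(1+\hat{E}(b,b')\big)\hat{P}(b').
\]
Let $z$ and $w$ be the variables of the patterns $\{P(v)\}$ and
$\{E(x,v),P(v)\}$. The first sum has leading term $\frac12n^{1/2}(z+w)$, so
$\kappa_1$ is indefinite. The second has leading term $\frac14n^{3/2}z$, so
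$\kappa_2$ is definite.
\end{exam}

\begin{prop}\label{correctness} {\bf (Elimination of quantifiers)}
Let $\mfG$ and $\varphi$ be definite. Then whp $\mfG^{Z_n}$ and $\varphi^{Z_n}$
are defined, $\mcA_n$ is the structure built by $\mfG^{Z_n}$, every aggregation
formula of $\mfG$ is equivalent in $\mcA_n$ to the corresponding one of
$\mfG^{Z_n}$, and
\[
\mcA_n\models\forall\bar{x}\big(\varphi(\bar{x})\leftrightarrow
\varphi^{Z_n}(\bar{x})\big).
\]
If there are no ties, then all this holds with exponentially high probability.
\end{prop}

\noindent
{\bf Proof.}
We first prove the following, for a fixed variant $\mfH$ and by induction on an
arbitrary formula $\varphi$.
\begin{equation}\label{claim}
\text{Whp, if $\varphi[\mfH,Z_n]$ is defined then it is equivalent to $\varphi$
in $\mcA_n^\mfH$.}
\end{equation}
The subformulas have finitely many possible translations, and we treat each
choice of them separately. Atomic formulas and connectives are trivial, and the
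case of $\exists$ follows from Lemma~\ref{extensions}(c).

Consider a comparison $\kappa'$ with quantifier-free components and a relevant
type $q$. If $g=g_{\kappa',q}$ is zero, then $D_{\kappa'}(\bar{a})=0$ for all
$\bar{a}$ realizing $q$, as required by~\eqref{truth of kappa}. Let $g\neq0$
and define the semialgebraic sets
\begin{align*}
\Omega&=\{z : g(z,\cdot)\text{ has no real zero}\},\\
\Omega_K&=\{z : |g(z,w)|\geq K^{-1}(1+|w|^2)^{-K}\text{ for all }w\}.
\end{align*}
By Fact~\ref{semialgebraic}(b) the sets $\Omega_K$ increase to $\Omega$. Given
$\delta>0$, choose $K$ such that $\Omega\setminus\Omega_K$ has measure less
than $\delta$. Then $\mbbP(Z_n\in\Omega\setminus\Omega_K)<\delta$ for large
$n$. Apply~\eqref{uniform bounds} with $\varepsilon=1/(10K)$. Whp, if
$Z_n\in\Omega_K$ then all $\bar{a}$ satisfy
\[
\big|g\big(Z_n,W_n(\bar{a})\big)\big|\ \geq\
K^{-1}\big(1+O(n^{2\varepsilon})\big)^{-K}\ >\ n^{-1/3}.
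\]
By~\eqref{approximation}, $D_{\kappa'}(\bar{a})$ then has the sign of
$g(Z_n,\cdot)$ for every $\bar{a}$ realizing $q$. Since $\delta$ was arbitrary,
this and~\eqref{truth of kappa} prove~\eqref{claim}.

There are finitely many variants, so~\eqref{claim} holds whp for all variants
of $\mfG$ simultaneously. The same is true for the variants of each
$\mfG_{j-1}$ and the aggregation formulas of $R_j$. The set of $z$ for which
$\mfG^z$ or $\varphi^z$ is undefined is null and semialgebraic, so whp it does
not contain $Z_n$. Assume these events, and assume inductively that the
$\sigma_{j-1}$-reduct of $\mcA_n$ is built by $\mfG_{j-1}^{Z_n}$. In this
reduct the formulas $\chi_{R_j,i}$ are equivalent to their translations. Hence
the translations form a partition there, and $\mfG$ and $\mfG_j^{Z_n}$ consult
the same coin for every tuple. This completes the induction on $j$, and the
statement about $\varphi$ follows from~\eqref{claim}.

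If there are no ties, then only Lemmas~\ref{extensions}(c)
and~\ref{easy cases}(a) are needed, and they give exponentially high
probability.
\hfill $\square$

\medskip

\noindent
A {\em branch} of a definite network is a value that $\mfG^z$ takes on a set of
positive measure. The probability that $\mfG^{Z_n}$ is a given branch tends to
this measure. From Proposition~\ref{correctness} and the remarks after
Lemma~\ref{extensions} we get the following.

\begin{cor}\label{branches}
Let $\mfG$ be definite. A pair is active in $\mfG$ if and only if it is active
in some branch, and $\mfG$ is monadic if and only if all its branches are.
\end{cor}

\noindent
{\bf Proof of Theorem~\ref{elimination}.}
Parts~(a) and~(c) follow from Proposition~\ref{correctness}. In~(a), the
$\varphi_i$ are the values of $\varphi^z$, and the null set where $\varphi^z$
is undefined is added to any of the parts.

For~(b), let $\varphi(\bar{x})$ be a Boolean combination as in the statement
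and fix $\bar{a}$. By Proposition~\ref{correctness} we may whp replace $\mfG$
by $\mfG^{Z_n}$, and replace the definite formulas and the components of the
remaining comparisons by their translations. Regard each resulting comparison
as a formula in the whole of $\bar{x}$. The type of $\bar{a}$ is determined by
$\mfG^{Z_n}$ and the inner coins. Each of the finitely many nonzero leading
polynomials $g$ that can occur satisfies $|g(Z_n,W_n(\bar{a}))|>n^{-1/3}$ whp,
by Lemma~\ref{joint convergence}. So by~\eqref{truth of kappa}
and~\eqref{approximation} its sign decides the corresponding comparison. Thus,
outside an event of probability $o(1)$, $\varphi(\bar{a})$ holds exactly when
$(Z_n,W_n(\bar{a}))$ belongs to a semialgebraic set which depends only on the
inner coins. Convergence follows from Lemma~\ref{joint convergence}. For a
sentence there are no inner coins and no rooted patterns.
\hfill $\square$

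\medskip

\noindent
{\bf Proof of Theorem~\ref{sufficient}.}
A nonzero polynomial in $z$ alone vanishes only on a null set. So it suffices
to show that, for almost every $z$, none of the leading polynomials met in
Definition~\ref{translation} involves $w$. We argue by induction along the
network and then on the formula. Comparisons without free variables are covered
by Lemma~\ref{easy cases}(c).

In case~(a), a comparison in a formula $\varphi(\bar{x})$ involves at most $l$
free and counted variables, where $l$ is $|\bar{x}|$ plus the quantifier rank
of $\varphi$. So $\alpha_q$ and $\alpha_q^*$ are $l$-critical in the sense of
\cite[Definition~4.29]{Kop20}. Noncriticality says that the threshold is not a
difference of two such numbers. Hence there is no tie, and
Lemma~\ref{easy cases}(a) applies. In case~(b), once $\mfG_j$ is known to be
definite, Corollary~\ref{branches} gives $\Delta(\mfH)\subseteq\Delta(\mfG)$
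for each of its branches $\mfH$. So parts~(b) and~(a) of
Lemma~\ref{easy cases} apply. In case~(c), the same corollary shows that the
branches are monadic, and Lemma~\ref{easy cases}(c) applies.
\hfill $\square$

\medskip

\noindent
{\bf Proof of Theorem~\ref{necessity}(a).}
There are finitely many possible outcomes of the translation. So we can find a
semialgebraic set $\Omega$ of positive measure and a type $q$ such that
$\mfG^z$ and the translated comparison $\kappa'$ are constant on $\Omega$, $q$
is relevant, and $g=g_{\kappa',q}$ takes both signs for every fixed
$z\in\Omega$. By Fubini's theorem there is $\delta>0$ such that
\[
\{(z,w,w') : z\in\Omega,\ g(z,w)>\delta,\ g(z,w')<-\delta\}
\]
has positive measure. Fix disjoint tuples $\bar{a}$ and $\bar{a}'$ with the
equalities prescribed by $q$. By Lemma~\ref{joint convergence}, with
probability tending to a positive limit, $(Z_n,W_n(\bar{a}),W_n(\bar{a}'))$
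belongs to this set and both tuples realize $q$. By
Proposition~\ref{correctness}, \eqref{truth of kappa}
and~\eqref{approximation}, apart from an event of probability $o(1)$ the
comparison is then true of $\bar{a}$ and false of $\bar{a}'$.
\hfill $\square$

\medskip

We turn to the expression of polynomial inequalities. Fix two extra variables
$x'$ and $x''$. A {\em count} is a function $N_\psi$, where $\psi$ is
quantifier-free and may have $x'$ and $x''$ among its free variables. We
consider counts only at tuples where $x'\neq x''$. A count is {\em unary} if
$\psi$ has one counted variable.

\begin{lem}\label{counts}
\begin{itemize}
\item[(a)] The constant $1$ and the size $n$ of the domain are unary counts.
Sums and products of counts are counts.
\item[(b)] Let $G$ be a polynomial with integer coefficients, of degree at most
$L\geq1$, in unary counts. Then $Kn^L+G$ is a count for every integer $K$ which
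is at least the sum of the absolute values of the coefficients.
\item[(c)] Let $f$ and $f'$ be counts, $0\leq r<1$ and $\rho=(1+r)/(1-r)$.
There is a comparison $[f\geq\rho f']$, with threshold $r$ and quantifier-free
components, which holds if and only if $x'\neq x''$, $f+f'>0$ and
$f\geq\rho f'$.
\end{itemize}
\end{lem}

\noindent
{\bf Proof.}
(a) The formulas $y=x'$ and $y=y$ give $1$ and $n$. A conjunction of formulas
with disjoint counted variables gives the product. In particular we can add
counted variables without changing a count. So we may assume that $f=N_\psi$
and $f'=N_{\psi'}$ have the same counted variables. Take a new counted variable
$y$ and let
\[
\psi_0=(y=x'\wedge\psi),\qquad \psi_1=(y=x''\wedge\psi').
\]
Then $\psi_0\vee\psi_1$ gives $f+f'$.

(b) Each monomial $M$ of $G$ is the count of a formula with exactly $L$ counted
variables, and the negation of this formula gives $n^L-M$. Now $Kn^L+G$ is a
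combination of $n^L$ and of counts $M$ and $n^L-M$ with nonnegative integer
coefficients.

(c) Let $\theta$ be $x'\neq x''\wedge(\psi_0\vee\psi_1)$. The comparison
$\|\psi_0\mid\theta\|-\|\psi_1\mid\theta\|\geq r$, over all the counted
variables, says that $x'\neq x''$, $f+f'>0$ and $f-f'\geq r(f+f')$.
\hfill $\square$

\medskip

\noindent
{\bf Proof of Theorem~\ref{necessity}(b).}
Let $E$ be the relation and let $\deg u$ be the number of $y$ with $E(u,y)$.
Given a nonconstant $F\in\mbbZ[X_1,\ldots,X_k]$, put
$d_i=\deg u_i-\deg u_i'$. Write $-F(d_1,\ldots,d_k)^2=f-f'$, where $f$ and $f'$
are polynomials in the degrees with nonnegative integer coefficients and
positive constant terms. Let $\kappa_F$ be the comparison $[f\geq f']$, where
we add to $\theta$ the requirement that all $2k+2$ free variables be different.
Then $\kappa_F$ holds if and only if they are different and
$F(d_1,\ldots,d_k)=0$. On such tuples $D_{\kappa_F}=(f-f')(f+f')$.

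The leading polynomial of $f+f'$ is a positive constant. For each root $u$ we
have $\deg u=n/2+\frac12\sqrt{n}\,Z_H+O(1)$, where $H=\{E(u,v)\}$ and the last
term is a constant determined by the type. So for each relevant type the
leading polynomial of $D_{\kappa_F}$ is a negative multiple of
$F_{\mathrm{top}}(w_1-w_1',\ldots,w_k-w_k')^2$, where $F_{\mathrm{top}}$ is the
homogeneous part of $F$ of highest degree. This polynomial is nonzero, never
positive, and vanishes at the origin. Hence $\kappa_F$ is semidefinite.

If $F$ has no integer zero, then $\kappa_F$ is unsatisfiable and so eliminable.
Suppose that $F$ has an integer zero. The degrees of different elements are
independent binomial variables. By Fact~\ref{local limit}, whp every integer
within a fixed distance of $n/2$ is the degree of at least $2k$ elements. So
whp some tuple satisfies $\kappa_F$. On the other hand, the leading polynomials
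are nonzero, so a fixed tuple satisfies $\kappa_F$ with probability $o(1)$.
Hence whp only $o(n^{2k+2})$ tuples do. But whp every type of $2k+2$ different
elements is realized by a proportion of all tuples which is bounded away from
$0$. Thus $\kappa_F$ is not weakly eliminable. Now apply Fact~\ref{H10}.
\hfill $\square$

\medskip

\noindent
Two more lemmas are needed for the trichotomy. The first says that the numbers
in $\mbbS$ can be estimated inside the structure.

\begin{lem}\label{estimators}
Let $\mfH$ be a variant and $\rho\in\mbbS(\mfH)$.
\begin{itemize}
\item[(a)] There are counts $U$ and $V$, whose values do not depend on the free
variables, such that in $\mcA_n^\mfH$ they are positive whp and
$U/V=\rho+O_P(n^{-1/2})$.
\item[(b)] If $\mfH$ is monadic, then there are nonzero homogeneous polynomials
$U$ and $V$ of the same degree, with nonnegative integer coefficients, such
that $U(\pi)=\rho V(\pi)$.
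\end{itemize}
\end{lem}

\noindent
{\bf Proof.}
In each part, the set of $\rho>0$ for which the conclusion holds contains $1$.
It is closed under addition, multiplication and division by the usual rules for
fractions. Let $(R_j,i)$ be active, and let $q$ be a possible
$\sigma_{j-1}$-type which implies the $i$th aggregation formula of $R_j$. Let
$V$ count the realizations of $q$, and let $U$ count those that also satisfy
$R_j$, or those that also satisfy $\neg R_j$. By Lemma~\ref{extensions}(b) this
gives~(a) for $\mu_{R_j,i}$ and for $1-\mu_{R_j,i}$. If $\mfH$ is monadic, then
$q$ describes a single element. So $U$ and $V$ are sums of some of the $N_t$,
and the corresponding linear forms give~(b).
\hfill $\square$

\medskip

\noindent
The second says that a non-monadic network supplies names for all small
integers.

\begin{lem}\label{small integers}
Suppose that $\mfG$ is not monadic. Then there are $c>0$ and a quantifier-free
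formula $\eta(\bar{x},u,y)$, with counted variable $y$, such that for every $M$
the following has probability at least $c-o(1)$. There is $\bar{a}$ such that
every integer of absolute value at most $M\sqrt{n}$ equals
$N_\eta(\bar{a},b)-N_\eta(\bar{a},b')$ for some $b$ and $b'$. If $\mfG$ has no
ties, then we can take $c=1$.
\end{lem}

\noindent
{\bf Proof.}
Let $j$ be least such that $\mfG_j$ is not monadic, and put $R=R_j$. By
Theorem~\ref{sufficient}(c) applied to $\mfG_{j-1}$, the network $\mfG_j$ is
definite. By Corollary~\ref{branches} it has a branch $\mfH$ which is not
monadic but whose subnetwork for $\sigma_{j-1}$ is monadic. Let $c$ be the
measure of this branch. Since the $\sigma_j$-reduct of $\mcA_n$ equals
$\mcA_n^\mfH$ with probability at least $c-o(1)$, it suffices to show that the
property holds whp in $\mcA_n^\mfH$.

Some possible $\sigma_{j-1}$-type $q$ with at least two different entries
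implies the $i$th aggregation formula of $R$ in $\mfH$, where
$\mu=\mu_{R,i}\in(0,1)$. Name its different entries $\bar{x},u,y$. Let $\eta$
say that the tuple formed from them realizes $q$ and satisfies $R$. Condition
on the $\sigma_{j-1}$-reduct. For some $\varepsilon>0$, whp every possible
$1$-type has at least $\varepsilon n$ realizations in it. As the subnetwork is
monadic, any different elements with the right $1$-types realize $q$.

Choose such elements $\bar{a}$ for $\bar{x}$. There are at least
$\varepsilon n/2$ choices $b$ for $u$, and each leaves the same number
$m\geq\varepsilon n/2$ of choices for $y$. Different pairs of choices consult
different coins $\xi_{R,i}$, and these are independent of the reduct. So the
numbers $N_\eta(\bar{a},b)$ are independent and binomial with parameters $m$
and $\mu$. By Fact~\ref{local limit}, a given integer within distance
$M\sqrt{n}$ of $\lfloor\mu m\rfloor$ is missed by all of them with probability
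at most $e^{-c'\sqrt{n}}$, where $c'>0$ is a constant. Hence whp none of these
integers is missed. Let $b'$ satisfy
$N_\eta(\bar{a},b')=\lfloor\mu m\rfloor$.
\hfill $\square$

\medskip

\noindent
{\bf Proof of Theorem~\ref{trichotomy}.}
Condition~\eqref{star} passes from a network to its subnetworks. This is clear
as regards $\Delta$ and being monadic. As regards being generic, the entries of
$\pi$ for a subnetwork are sums of disjoint nonempty groups of entries of $\pi$
for the network, and substituting such sums in a nonzero polynomial gives a
nonzero polynomial. Also, \eqref{star} holds for the empty network $\mfG_0$,
which is monadic and generic and has only rational tie values.

\smallskip
{\bf Step 1}: {\em If a variant $\mfH$ satisfies \eqref{star}, then every
formula of $CPL_\Gamma$ is equivalent in $\mcA_n^\mfH$ to a quantifier-free
formula with exponentially high probability.}

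We use induction on the formula. Existential quantifiers are removed by
Lemma~\ref{extensions}(c), so consider a comparison~\eqref{comparison} with
quantifier-free components. If $s>1$ it is false. If $s\leq-1$ it says that
$\theta$ and $\theta^*$ have solutions. If $s=1$ it says in addition that all
solutions of $\theta$ satisfy $\psi$ and that no solution of $\theta^*$
satisfies $\psi^*$. These are first-order statements. If
$|s|\in[0,1)\setminus\Delta(\mfH)$, then we use parts~(b) and~(a) of
Lemma~\ref{easy cases}.

In the remaining case $\mfH$ is monadic and generic and $s$ is rational. By
Lemma~\ref{easy cases}(d), on the tuples of a given relevant type, $D_\kappa$
is a polynomial with rational coefficients in the $N_t$. If this polynomial is
zero, then there is nothing to prove. Otherwise its homogeneous part of highest
degree does not vanish at $\pi$, because $\mfH$ is generic. So $D_\kappa$ has a
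fixed sign if $n$ is large and $(N_t/n)_t$ is close enough to $\pi$, which
holds with exponentially high probability.

\smallskip
{\bf Step 2}: {\em If $\mfG_{j-1}$ satisfies \eqref{star}, then $\mfG_j$ has a
variant $\mfH_j$ such that, with exponentially high probability, the
$\sigma_j$-reduct of $\mcA_n$ is $\mcA_n^{\mfH_j}$ and corresponding
aggregation formulas of $\mfG_j$ and $\mfH_j$ are equivalent in it.}

Note that $\mfG_j$ and $\mfH_j$ then have the same active pairs, and that if
one of them is monadic then so is the other, with the same $\pi$. If the
aggregation formulas are noncritical, then the claim follows from
Theorem~\ref{sufficient}(a) and Proposition~\ref{correctness}. Otherwise they
belong to $CPL_\Gamma$ and we use induction on $j$. The variant $\mfH_{j-1}$
exists and satisfies~\eqref{star}. So Step~1 provides quantifier-free
equivalents of the formulas $\chi_{R_j,i}$, and we make them into a partition
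as in Definition~\ref{translation}.

\smallskip
Steps~1 and~2 prove~(I). From now on suppose that \eqref{star} fails, and let
$j\geq1$ be least such that it fails for $\mfG_j$. By Step~2 we have the
variant $\mfH=\mfH_j$, for which \eqref{star} also fails.

\smallskip
{\bf Step 3}: {\em Proof of (II).}
All formulas are convergent by Theorems~\ref{sufficient}(c)
and~\ref{elimination}(b). The variant $\mfH$ is monadic, and there is
$r\in\Gamma\cap\Delta(\mfH)$ such that $r$ is irrational or $\mfH$ is not
generic. Let $\rho=(1+r)/(1-r)$, take $U,V\in\mbbN[X_1,\ldots,X_m]$ from
Lemma~\ref{estimators}(b), and put $h=U-\rho V$. Then $h(\pi)=0$.

We can arrange that $h$ is not the zero polynomial. This is automatic if $\rho$
is irrational. Otherwise there is a nonzero homogeneous $Q$ with integer
coefficients, of degree $l$ say, with $Q(\pi)=0$. If $h=0$, let
$B=K(X_1+\cdots+X_m)^l$, with $K$ so large that $B+Q$ has nonnegative
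coefficients. Replacing $U$ and $V$ by $U(B+Q)$ and $VB$ changes $h$ to
$UQ\neq0$. Let $L$ be the common degree of $U$ and $V$.

The vector $N=(N_t)_t$ is multinomial. So $(N-n\pi)/\sqrt{n}$ converges in
distribution to a centered Gaussian vector $\zeta$ which has a positive density
on the hyperplane $\Pi$ of vectors with coordinate sum $0$. Since $h$ is
homogeneous and nonzero, $v\mapsto h(\pi+v)$ is a nonzero polynomial on $\Pi$.
Let $h_d$ be its nonzero homogeneous part of lowest degree $d\geq1$. Then
\[
n^{d/2-L}h(N)\longrightarrow h_d(\zeta)\quad\text{in distribution.}
\]
If $d$ is odd, then $h_d(\zeta)$ is symmetric and nonzero with probability $1$.
So the probability of the sentence $\exists x'x''\,[U(N)\geq\rho V(N)]$ tends
to $1/2$.

Suppose that $d=2e$. Let $\lambda=-1$ if $h_d$ takes a positive value on $\Pi$,
and $\lambda=1$ otherwise. Then $h_d+\lambda U(\pi)$ takes both signs on $\Pi$,
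because $h_d$ is homogeneous and $U(\pi)>0$. By Lemma~\ref{counts},
$n^e+\lambda$ is a count. Consider the sentence
\[
\exists x'x''\,\big[U(N)(n^e+\lambda)\geq\rho V(N)n^e\big].
\]
Whp it is equivalent to $n^eh(N)+\lambda U(N)\geq0$. Dividing by $n^L$, we see
that its probability tends to $\mbbP(h_d(\zeta)+\lambda U(\pi)>0)$, which lies
strictly between $0$ and $1$.

\smallskip
{\bf Step 4}: {\em Proof of (III).}
Choose $r\in\Gamma\cap\Delta(\mfH)$ and let $\rho=(1+r)/(1-r)$. By
Lemma~\ref{estimators}(a) and Step~2 there are counts $U$ and $V$ with
$U/V=\rho+O_P(n^{-1/2})$ in $\mcA_n$. Take $\eta$ and $c$ from
Lemma~\ref{small integers}, applied to the whole network $\mfG$. We cannot make
$U/V$ exactly equal to $\rho$. Instead we add an adjustable term which moves a
comparison to the point where its truth value changes. There it can detect a
difference of $1$.

We use indeterminates, each of which stands for a difference
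$N_\eta(\bar{x},u)-N_\eta(\bar{x},u')$ with its own pair of variables $u,u'$
and a common $\bar{x}$. A {\em digit} is an expression $e_1e_2+e_3$ in three
new indeterminates. If these range over the integers of absolute value at most
$2\sqrt{n}$, then the digit takes every integer value in $[-n,n]$, as division
by $\lceil\sqrt{n}\,\rceil$ with remainder shows.

Let $F^*=F(n,\delta_1,\ldots,\delta_k)$, where the $\delta_i$ are digits. Let
$L\geq2$ be at least the degree of $(F^*)^2$ as a polynomial in $n$ and the
indeterminates. With a new indeterminate $e_0$ and new digits $\delta_i'$, put
\[
C=e_0n^{L-1}+\sum_{i=0}^{L-2}\delta_i'n^i.
\]
This polynomial has degree $L$. By Lemma~\ref{counts}(b) we can compute $K\geq1$
such that $Kn^L+G$ is a count both for $G=C-(F^*)^2$ and for $G=C-1$. For these
two $G$ let
\[
\kappa_G=\big[\,U\cdot(Kn^L+G)\ \geq\ \rho\,V\cdot Kn^L\,\big],
\]
and let $\varphi_F$ be the existential closure of
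$\kappa_{C-(F^*)^2}\wedge\neg\kappa_{C-1}$.

If $F^*\neq0$ then $C-(F^*)^2\leq C-1$, so $\kappa_{C-(F^*)^2}$ implies
$\kappa_{C-1}$. Hence in any structure of size $n$ which satisfies $\varphi_F$,
the value of $F^*$ at the witnesses is $0$. This proves~(i).

For~(ii), let $\varepsilon>0$. There is $M_0$ such that, for large $n$ and with
probability at least $1-\varepsilon$, we have $U,V>0$ and
$|\rho V/U-1|\leq M_0/\sqrt{n}$. Then, for $x'\neq x''$, the comparison
$\kappa_G$ holds if and only if $G\geq C_0$, where
\[
C_0=\big\lceil Kn^L(\rho V/U-1)\big\rceil,\qquad
|C_0|\leq KM_0n^{L-1/2}+1.
\]
Repeated division by $n$ gives $C_0=an^{L-1}+\sum_{i=0}^{L-2}a_in^i$ with
integers $0\leq a_i<n$ and $|a|\leq KM_0\sqrt{n}+2$. Apply
Lemma~\ref{small integers} with $M=KM_0+2$. With probability at least
$c-\varepsilon-o(1)$ we can then choose the variables so that $C=C_0$ and so
that $(\delta_1,\ldots,\delta_k)$ is any prescribed integer point of
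$[-n,n]^k$. If this point is a zero of $F(n,\cdot)$, then
$\kappa_{C-(F^*)^2}$ is true and $\kappa_{C-1}$ is false. Since $\varepsilon$
was arbitrary, (ii) follows.

For $F=X_0-2X_1$, the probability of $\varphi_F$ is $0$ for odd $n$ and at
least $c-o(1)$ for even $n$. More generally, let
$F=(X_0-2X_1)^2+F_0(X_2,\ldots,X_k)^2$. Then $\varphi_F$ is convergent if and
only if $F_0$ has no integer zero, which is undecidable by Fact~\ref{H10}.
\hfill $\square$

\medskip

\noindent
Corollary~\ref{equivalences} follows, since the three cases are exhaustive, an
eliminable sentence has limit probability $0$ or $1$, and in case~(I) the
network agrees whp with a variant, for which all quantifier-free formulas are
convergent.

\section{Concluding remarks}

\noindent
For sets of thresholds, Theorem~\ref{trichotomy} gives a complete answer. For
an individual comparison with definite components, only the semidefinite case
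is left undecided, and by Theorem~\ref{necessity}(b) no computable criterion
can cover it. Some other questions remain.

We have not estimated the rate of convergence for definite formulas with ties.
Is the error always $O(n^{-\delta})$ for some $\delta>0$?

Lemma~\ref{counts}(c) uses conditioning, so our negative results do not apply
as they stand to the logic of \cite{KL}, which has only unconditional
proportions. The positive results do apply, since that logic is a fragment of
CPL. It would be interesting to have the corresponding trichotomy.

Finally, in the networks of \cite{KW2} the probability of a tuple may depend
continuously on proportions. The fluctuations of one relation then affect the
distribution of the next, and counts need no longer have finite expansions as
in Lemma~\ref{leading polynomial}. Under which smoothness assumptions does a
version of Theorem~\ref{elimination} hold for such networks?

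\end{document}
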